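\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pa}{\mathbf{PA}}
\newcommand{\thy}{\mathbf{T}}
\newcommand{\isigma}{\mathbf{I\Sigma}}
\newcommand{\con}{\operatorname{Con}}
\newcommand{\conc}{\operatorname{Con}_{\mathrm C}}
\newcommand{\rfn}{\operatorname{RFN}}
\newcommand{\prv}{\operatorname{Pr}}
\newcommand{\ti}{\operatorname{TI}}
\newcommand{\inv}{\operatorname{Inv}}
\newcommand{\chr}{\operatorname{Char}}
\newcommand{\reach}{\operatorname{Reach}}
\newcommand{\stp}{\operatorname{Step}}
\newcommand{\good}{\operatorname{Good}}
\newcommand{\feps}{F_{\varepsilon_0}}
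\newcommand{\dn}{{\downarrow}}
\newcommand{\res}{{\restriction}}

\begin{document}

\title{Linear Proofs for Slow Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freund and Pakhomov have shown that Peano arithmetic ($\mathbf{PA}$) proves the finite consistency statements $\operatorname{Con}(\mathbf{PA}+\operatorname{Con}^*(\mathbf{PA})){\restriction}n$ with polynomially many symbols, where $\operatorname{Con}^*(\mathbf{PA})$ expresses slow consistency. We show that $O(n)$ symbols suffice. The same bound holds for every index shift of slow consistency and for slow uniform $\Pi_m$-reflection. If the calculus includes Rosser's rule for naming witnesses, then the shortest proofs have length $\Theta(n)$. To show this we raise Pudl\'ak's lower bound from $\Omega(n/\log^2n)$ to $\Omega(n)$. Without Rosser's rule we obtain the lower bound $\Omega(n/\log^2n)$, and we show that no sublinear upper bound is provable in $\mathbf{PA}$.
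\end{abstract}

\maketitle

\noindent For a theory $\thy$, let $\con(\thy)\res x$ say that no contradiction can be derived in $\thy$ with $x$ or fewer symbols. How long is the shortest proof of $\con(\thy)\res n$ in $\thy$? H.~Friedman and Pudl\'ak~\cite{pudlak86} found lower bounds of the form $n^\varepsilon$, and Pudl\'ak gave polynomial upper bounds for many theories, among them Peano arithmetic. He later narrowed the gap~\cite{pudlak87} for a calculus with Rosser's C-rule, which passes from $\exists_v\varphi(v)$ to $\varphi(\mathsf c)$ for a new constant $\mathsf c$. There he obtained the lower bound $\Omega(n/\log^2n)$ and, for finitely axiomatized sequential theories, the upper bound $O(n)$. We refer to \cite[Section~3.1]{pudlak17} for a survey.

Pudl\'ak conjectures that the $\thy$-proofs of $\con(\thy+\con(\thy))\res n$ admit no polynomial bound. Some weaker extensions of $\thy$ behave differently. Hrube\v s has constructed examples by self-reference (see \cite{pudlak17}), and Monroe~\cite{monroe} has recently derived polynomial bounds from relative consistency proofs in bounded arithmetic. A natural example is due to Freund and Pakhomov \cite[Theorem~3.6]{FP}. It involves the slow consistency statement
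\begin{equation*}
 \con^*(\pa)\,\equiv\,\forall_x(\feps(x)\dn\rightarrow\con(\isigma_x))
\end{equation*}
of S.-D.~Friedman, Rathjen and Weiermann~\cite{FRW}, in which $\feps$ is a function from the fast-growing hierarchy. Although $\pa$ does not prove $\con^*(\pa)$, it has polynomial proofs of $\con(\pa+\con^*(\pa))\res n$. The same is shown in \cite{FP} for slow uniform $\Pi_2$-reflection. The degree of the polynomial is not determined there. The construction passes through $n$ formulas of linearly growing length, so that it needs at least quadratically many symbols.

Our main result (Corollary~\ref{cor:linear}) is that we have
\begin{equation}\label{eq:main}
 \pa\vdash\con(\pa+\con^*(\pa))\res n\qquad\text{with proofs of length }O(n).
\end{equation}
This holds both with and without the C-rule. To our knowledge a linear bound is new even for $\con(\pa)\res n$, since $\pa$ is not finitely axiomatizable.

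We also show that (\ref{eq:main}) is optimal. In the calculus with the C-rule, Theorem~\ref{thm:lower} removes the logarithmic factors from Pudl\'ak's lower bound, for all consistent finite extensions of $\pa$. In this calculus, therefore,
\begin{equation*}
 \text{the shortest $\pa$-proof of $\con(\pa+\con^*(\pa))\res n$ has length $\Theta(n)$}.
\end{equation*}
In the calculus without the C-rule we prove the lower bound $\Omega(n/\log^2n)$. This determines the exponent, but it leaves a factor $\log^2n$ that we have not been able to remove. The factor does disappear for bounds that $\pa$ can verify: the bound in (\ref{eq:main}) is provable in $\pa$, while no bound $\lambda n$ with $\lambda<1$ is (Proposition~\ref{prop:verifiable}). None of our results decides Pudl\'ak's conjecture.

The technical core of \cite{FP} is that $\feps(y)\dn$ implies $\con(\pa+\con^*(\pa))\res y$. In Theorem~\ref{thm:conditional} we find a constant $c$ with
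\begin{equation}\label{eq:square}
 \pa\vdash\forall_{y\geq1}(\feps(cy)\dn\rightarrow\con(\pa+\con^*(\pa))\res y^2),
\end{equation}
and Corollary~\ref{cor:square-optimal} shows that the quadratic growth cannot be improved. To deduce (\ref{eq:main}) we prove $\feps(d)\dn$ with $O(d^2)$ symbols.

The argument applies to stronger statements as well. In (\ref{eq:main}) one may replace $\con^*(\pa)$ by slow uniform $\Pi_m$-reflection, for any fixed $m$, or by
\begin{equation*}
 \con^g(\pa)\,\equiv\,\forall_x(\feps(x)\dn\rightarrow\con(\isigma_{g(x)}))
\end{equation*}
for a linear function $g$. For the shifts $g(x)=x+s$, Freund and Pakhomov conjectured that their results extend to $s\leq1$, and they pointed out that their result on iterated consistency fails for $s>1$ (cf.~\cite{freund-reflection,henk-pakhomov}). It turns out that short proofs of finite consistency exist for every shift of slow consistency. For faster $g$ we determine the best bound that is provable in $\pa$ (Theorem~\ref{thm:rates}). It has order $n^k$ for $g(x)=x^k$, and it is not polynomial for $g(x)=2^x$.

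\section{Preliminaries}\label{sect:preliminaries}

Since logarithmic factors will matter, we must be specific about the calculus. The language has the symbols $0,1,+,\cdot,=,\leq$ and $\neg,\rightarrow,\forall$. The other connectives and $\exists$ are abbreviations. Variables $v_i$ carry their index in binary, so that the alphabet is finite. A proof is a sequence of formulas, called its lines, and its length is the total number of symbols. The rules are modus ponens and generalization. The axioms of $\pa$ are given by a complete finite set of propositional schemata, finitely many sentences about equality and the arithmetical symbols, and the schemata
\begin{gather*}
 \forall_v\varphi\rightarrow\varphi[t/v]\qquad\text{($t$ free for $v$ in $\varphi$)},\\
 \forall_v(\psi\rightarrow\varphi)\rightarrow(\psi\rightarrow\forall_v\varphi)\qquad\text{($v$ not free in $\psi$)},\\
 \varphi[0/v]\rightarrow(\forall_v(\varphi\rightarrow\varphi[v+1/v])\rightarrow\forall_v\varphi).
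\end{gather*}
Unless stated otherwise, ``proof'' refers to this calculus. For emphasis we also speak of \emph{plain} proofs.

A \emph{C-proof} may in addition contain constants $\mathsf c_i$, again with binary indices, also in instances of the schemata. It may use the C-rule: from a sentence $\exists_v\varphi$ infer $\varphi[\mathsf c_i/v]$, provided that $i$ exceeds the index of every constant in an earlier line. The usual elimination of this rule turns a C-proof of a sentence without the $\mathsf c_i$ into a plain proof. It can be carried out in $\isigma_1$, and it does not affect the complexity of induction formulas, in which the constants become parameters.

From now on $\con(\thy)\res x$ refers to plain proofs and $\conc(\thy)\res x$ to C-proofs. The second formula provably implies the first. Throughout, $\thy$ is an extension of $\pa$ by finitely many sentences, which we usually combine into one.

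Numerals $\overline n$ are binary, as in \cite{FP}, and we often omit the bar. By $\log n\geq1$ we mean the number of binary digits of $n$. A quantity is \emph{negligible} if it is bounded by a polynomial in the logarithm of the parameter under consideration. We use two standard facts, both provable in $\pa$ (see \cite{buss86,pudlak98}):
\begin{enumerate}
\item[(L1)] Instantiating a fixed theorem with terms of length at most $l$ costs $O(l)$ symbols. The cost of a fixed derived rule of propositional logic, or of a substitution for a free variable, is linear in the formulas involved.
\item[(L2)] If $\theta$ is the natural formalization of an $\mathbf{NP}$-relation between numbers in binary, then each true instance $\theta(\overline{n_1},\dots,\overline{n_k})$ has a proof of length polynomial in the length of that instance. The same holds for true equations between closed terms.
\end{enumerate}

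Our conventions on ordinals are those of \cite{FP}. Thus $\omega_0=1$ and $\omega_{x+1}=\omega^{\omega_x}$, and the fundamental sequences satisfy $\{\varepsilon_0\}(x)=\omega_{x+1}$, $\{\omega^{\delta+1}\}(x)=\omega^\delta\cdot(x+1)$ and $\{\alpha+1\}(x)=\alpha$. The fast-growing hierarchy is given by
\begin{equation*}
 F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\lambda(x)=F_{\{\lambda\}(x)}(x)\quad\text{for limits $\lambda$}.
\end{equation*}
The relations $F_\alpha(x)=y$ and $\omega_x=\alpha$ have $\Delta_0$-definitions \cite{sommer95,freund-length}. We write $F_\alpha(x)\dn$ if the value exists and $F_\alpha\dn$ if $F_\alpha$ is total. Furthermore, $\alpha\rightarrow_x\beta$ means that $\beta$ is reached from $\alpha$ by iterating $\gamma\mapsto\{\gamma\}(x)$. By \cite[Section~2]{FRW} the following are provable in $\pa$:
\begin{enumerate}
\item[(H1)] If $F_\alpha(x)\dn$ and $z\leq x$, then $F_\alpha(z)\dn$ and $z<F_\alpha(z)\leq F_\alpha(x)$.
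\item[(H2)] If $F_\alpha(x)\dn$ and $\alpha\rightarrow_x\beta$, then $F_\beta(x)\dn$ and $F_\beta(x)\leq F_\alpha(x)$.
\item[(H3)] If $x\geq2$ and $\feps(x)\dn$, then
\begin{equation*}
 \varepsilon_0\rightarrow_x\omega_{x+1}\rightarrow_x\omega^{\omega_{x-1}+1}\rightarrow_x\omega_x\cdot2\rightarrow_x\omega_x+\omega\rightarrow_x\omega_x+x.
\end{equation*}
\end{enumerate}

Let $\rfn_{\Pi_m}(\isigma_x)$ say that all $\Pi_m$-sentences provable in $\isigma_x$ are true. Here $m\geq2$ is fixed while $x$ is a variable. We need uniform versions of two classical results:
\begin{gather}
 \isigma_1\vdash\forall_{x\geq2}(\rfn_{\Pi_2}(\isigma_x)\leftrightarrow F_{\omega_x}\dn),\label{eq:rfn-total}\\
 \isigma_1\vdash\forall_{x\geq m}\prv_{\isigma_{x+1}}(\rfn_{\Pi_m}(\isigma_{\dot x})).\label{eq:rfn-next}
\end{gather}
The first is the main result of \cite{freund-uniform}. For the second, \cite[Lemma~1.8]{freund-reflection} leads from $\Pi_{x+1}$-induction to transfinite $\Pi_m$-induction up to $\omega_{x-m+2}$, and \cite[Proposition~1.3]{freund-reflection} leads from there to reflection. Both steps are established in the meta theory~$\isigma_1$.

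Slow uniform reflection, which was introduced in \cite{freund-length,freund-reflection}, is given by
\begin{equation*}
 \rfn^*_{\Pi_m}(\pa)\,\equiv\,\forall_x(\feps(x)\dn\rightarrow\rfn_{\Pi_m}(\isigma_x)),
\end{equation*}
with the indexing of \cite{FP}. It implies $\con^*(\pa)$. By a \emph{rate} we mean a function $g$ with polynomial time decidable graph such that $\isigma_1$ proves that $g$ is total, non-decreasing and satisfies $g(x)\geq x$. Examples are $x+s$, $x^k$ and $2^x$, for $s\geq0$ and $k\geq1$. We call $\thy=\pa+\varphi$ a \emph{$g$-slow} theory if we have
\begin{equation*}
 \pa+\rfn^*_{\Pi_m}(\pa)+\con^g(\pa)\vdash\varphi\qquad\text{for some $m$}.
\end{equation*}

\section{The Strength of Short Proofs}\label{sect:strength}

In this section we establish (\ref{eq:square}). The first ingredient is that a proof with $y^2$ symbols can only exploit $O(y)$ levels of logical structure. Bounds of this kind are due to Pudl\'ak and Kraj\'i\v cek (see \cite{pudlak87}, \cite[Theorem~2.3]{krajicek89} and \cite[Section~4]{pudlak98}). We give an argument that covers the induction schema and is easy to formalize. The \emph{depth} of a formula is the maximal nesting of connectives and quantifiers.

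\begin{lemma}\label{lem:depth}
For each $r$ there is a $c$ such that $\isigma_1$ proves the following. Let $\varphi$ and $\sigma$ be arithmetical sentences of depth at most $r$, and let $y\geq1$. If $\sigma$ has a C-proof in $\pa+\varphi$ of length at most $y^2$, then $\isigma_{cy}+\varphi\vdash\sigma$.
\end{lemma}
\begin{proof}
Enlarge $r$ so that it bounds the depth of the finitely many single axioms, of the axiom schemata and of the rules, where schematic letters count as atomic. The \emph{weight} of a formula is the number of its connectives and quantifiers. Call a positive number \emph{visible} if it is the weight of a subformula that occurs at distance less than $r$ from the root of some line of the given proof. Subformula occurrences at the same distance from the root are disjoint. Hence the sum of all visible numbers is at most $ry^2$. If there are $d$ of them we get $d^2/2\leq ry^2$, that is, $d\leq\sqrt{2r}\cdot y$.

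Define $\psi^-$ by recursion. Atomic formulas are unchanged. A compound formula whose weight is not visible is replaced by $0=0$. On a formula of visible weight the operation commutes with the outermost connective or quantifier. Weights decrease strictly along each branch of a formula, so $\psi^-$ has depth at most $d$.

Substitution of terms preserves weights, which yields $(\psi[t/v])^-\equiv\psi^-[t/v]$. Each occurrence of a variable in $\psi^-$ comes from an occurrence in $\psi$ that lies in the scope of the same quantifiers, and no constants $\mathsf c_i$ are added. Thus the side conditions of axioms and rules are preserved. Finally, the operation commutes with all connectives and quantifiers at distance less than $r$ from the root of a line. It follows that each instance of a schema or rule in our proof becomes an instance of the same schema or rule, and that lines of depth at most $r$ are unchanged.

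We obtain a C-proof of $\sigma$ in $\pa+\varphi$ whose induction formulas have depth at most~$d$. Over $\isigma_1$ these formulas have prenex forms in $\Sigma_{d+1}$. Eliminating the C-rule gives the claim, for any $c\geq\sqrt{2r}+1$. All transformations are primitive recursive and are verified by $\Sigma_1$-induction.
\end{proof}

The second ingredient is that $\isigma_x$ has no short proof of $\feps(x)\dn$. This is due to Freund~\cite{freund-length}. We need a version that is provable in $\pa$ and tolerates true $\Pi_1$-assumptions. It will be derived from (\ref{eq:rfn-total}) by a standard construction of initial segments.

\begin{lemma}\label{lem:cut}
Let $M$ be a countable model of $\pa$, and let $x\in M$ be non-standard with $M\vDash\feps(x)\dn$. Then $M$ has an initial segment $I\vDash\isigma_1+F_{\omega_x}\dn$ that contains $x$ but not $\feps(x)$.
\end{lemma}
\begin{proof}
Write $G_k$ for $F_{\omega_x+k}$. Call an interval $[a,b]$ of $M$ \emph{large} if $a\geq x$ and $G_k(a)\leq b$ for some non-standard $k\in M$. By (H2) and (H3) the interval $[x,\feps(x)]$ is large.

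Suppose that $k$ witnesses that $[a,b]$ is large, and let $X$ be an $M$-finite set. The points $e_i=G_{k-1}^i(a)$ satisfy
\begin{equation*}
 a<G_0(a)\leq e_1<e_2<\dots<e_{a+1}=G_k(a)\leq b,
\end{equation*}
and all intervals $[e_i,e_{i+1}]$ with $1\leq i\leq a$ are large. If $|X|<a$, then one of the corresponding half-open intervals avoids $X$, by the pigeonhole principle in $M$. So there is a large $[a',b']\subseteq[a,b]$ with $G_0(a)\leq a'$, such that $X\cap[a',b')=\emptyset$ holds in case $|X|<a$.

Enumerate the $M$-finite sets so that each occurs infinitely often. Starting with $[x,\feps(x)]$, apply the step above to these sets in turn. This gives nested large intervals $[a_j,b_j]$ for $j\in\mathbb N$. Let $I$ consist of the elements that lie below some $a_j$. Then $I$ contains $x$ and none of the $b_j$. If $|X|\in I$, then $X$ is treated at some stage $j$ with $|X|<a_j$, so that $X\cap I$ is bounded by $a_{j+1}$. In other words, $I$ is semiregular. By Kirby and Paris~\cite{kirby-paris}, semiregular initial segments are models of $\isigma_1$. In particular the code of $\omega_x$ lies in $I$. By (H1) and $G_0(a_j)\leq a_{j+1}$ the segment $I$ is closed under $G_0=F_{\omega_x}$. Since the graph of this function is $\Delta_0$, we get $I\vDash F_{\omega_x}\dn$.
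\end{proof}

\begin{proposition}\label{prop:no-short}
For any $\Pi_1$-formula $\pi(x)$ and any primitive recursive function~$f$ there is an $N$ such that $\pa$ proves the following. If $x\geq N$, $\feps(x)\dn$ and $\pi(x)$, then the sentence $\pi(\overline x)\rightarrow\feps(\overline x)\dn$ has no proof in $\isigma_x$ with code at most $f(x)$.
\end{proposition}
\begin{proof}
Otherwise compactness yields a countable model $M\vDash\pa$ with a non-standard counterexample $x$ and a proof $p\leq f(x)$ as described. Take $I$ from the lemma. As a model of $\isigma_1$ it is closed under $f$ and agrees with $M$ on primitive recursive relations. So $p$ lies in $I$ and is a proof of the same sentence there. By (\ref{eq:rfn-total}) we have $I\vDash\rfn_{\Pi_2}(\isigma_x)$. Hence $I$ satisfies $\pi(x)\rightarrow\feps(x)\dn$, which is equivalent to a $\Sigma_1$-formula. The $\Pi_1$-formula $\pi(x)$ passes from $M$ to $I$. Thus $\feps(x)\in I$, contrary to the choice of $I$.
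\end{proof}

The point is now that slow statements become weak once $\feps(x)$ is undefined for some specific $x$, and that a short proof cannot exclude this situation.

\begin{theorem}\label{thm:conditional}
For each $g$-slow theory $\thy$ there is a $c\geq1$ with
\begin{equation*}
 \pa\vdash\forall_{y\geq1}(\feps(cy)\dn\land\con(\isigma_{g(cy)})\rightarrow\conc(\thy)\res y^2).
\end{equation*}
If $\thy$ is contained in some theory $\pa+\rfn^*_{\Pi_m}(\pa)$, as is $\pa+\con^*(\pa)$, then the premise $\con(\isigma_{g(cy)})$ can be omitted.
\end{theorem}
\begin{proof}
Write $\thy=\pa+\varphi$ and $\pi(x)\equiv\con(\isigma_{g(x)})$. Fix $k>m$ such that $\isigma_k$ proves (H1) and derives $\varphi$ from $\rfn^*_{\Pi_m}(\pa)$ and $\con^g(\pa)$. Arguing in $\isigma_1$, consider a number $x\geq k$ and the theory
\begin{equation*}
 \isigma_x+\pi(\overline x)+\neg\feps(\overline x)\dn.
\end{equation*}
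By (H1) it proves that $\feps(z)\dn$ implies $z<\overline x$. It therefore proves $\rfn^*_{\Pi_m}(\pa)$, by (\ref{eq:rfn-next}), and it proves $\con^g(\pa)$, since $g$ is non-decreasing. So it proves $\varphi$. Now apply Lemma~\ref{lem:depth} with $0=1$ as $\sigma$. For a suitable $c\geq k$ we obtain
\begin{equation*}
 \isigma_1\vdash\forall_{y\geq1}\forall_{x\geq cy}\bigl(\neg\conc(\thy)\res y^2\rightarrow\prv_{\isigma_x}(\pi(\dot x)\rightarrow\feps(\dot x)\dn)\bigr).
\end{equation*}
This is a $\Pi_2$-statement. By Parsons' theorem (see \cite{hajek-pudlak}) the code of the asserted proof is provably bounded by a primitive recursive function of $x$ and $y$. In view of $y\leq x$ we may take a function $f$ of $x$ alone. Let $N$ be given by Proposition~\ref{prop:no-short} for $\pi$ and $f$. The theorem then holds with the constant $\max\{c,N\}$. For the last claim, omit $\con^g(\pa)$ from the argument and take $x=x$ for $\pi(x)$.
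\end{proof}

\section{Linear Proofs of Finite Consistency}\label{sect:upper}

It remains to prove the premises of Theorem~\ref{thm:conditional} efficiently. As in \cite[Section~3]{FP} we iterate Gentzen's jump, but we need a precise count of the symbols. Let $\alpha,\beta,\gamma,\delta$ range over ordinal notations, with order relation $\prec$. For a predicate $X$ put
\begin{align*}
 \ti(\alpha,X)&\equiv\forall_\beta(\forall_{\delta\prec\beta}X(\delta)\rightarrow X(\beta))\rightarrow\forall_{\beta\prec\alpha}X(\beta),\\
 J[X](\gamma)&\equiv\forall_\beta(\forall_{\delta\prec\beta}X(\delta)\rightarrow\forall_{\delta\prec\beta+\omega^\gamma}X(\delta)).
\end{align*}
By \cite[Lemma~3.2]{FP} and the proof of \cite[Lemma~3.1]{FP}, Peano arithmetic in a language that contains $X$ proves
\begin{gather}
 \ti(\alpha,J[X])\rightarrow\ti(\omega^\alpha,X),\label{eq:jump}\\
 \ti(\alpha,\{\gamma\,|\,F_\gamma\dn\})\rightarrow F_\alpha\dn.\label{eq:ti-total}
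\end{gather}

\begin{proposition}\label{prop:quadratic}
For $d\geq1$ the sentences $F_{\omega_d}\dn$ and $\feps(d)\dn$ have proofs of length $O(d^2)$ in $\pa$. This fact is provable in $\pa$.
\end{proposition}
\begin{proof}
We first rewrite the jump so that its argument occurs only once. This is a well-known technique (see \cite[Chapter~7]{ferrante-rackoff} and \cite[Section~3]{pudlak98}). To avoid the biconditional we work with characteristic functions. Let $R$ be a new binary relation symbol. The theory $\pa[R]$ extends all schemata to formulas with $R$, but has no equality axiom for it. Let $\chr[R]$ say that $R$ respects equality and is the graph of a function from the ordinals to $\{0,1\}$. Abbreviate
\begin{equation*}
 \theta(\gamma,\beta,\delta,\delta',u,u')\equiv(\delta\prec\beta\rightarrow u=1)\rightarrow(\delta'\prec\beta+\omega^\gamma\rightarrow u'=1),
\end{equation*}
and let $\Phi[R](\gamma,v)$ be the formula
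\begin{multline*}
 \forall_\beta\exists_{\delta_0}\forall_{\delta_1}\exists_{\beta'}\forall_{\delta_2}\exists_{\delta_3}\exists_{u_0,\dots,u_3}\Bigl[\forall_{z,w}\Bigl(\bigvee_{i<4}(z=\delta_i\land w=u_i)\rightarrow R(z,w)\Bigr)\land{}\\
 \bigl((v=1\land\theta(\gamma,\beta,\delta_0,\delta_1,u_0,u_1))\lor(v=0\land\neg\theta(\gamma,\beta',\delta_2,\delta_3,u_2,u_3))\bigr)\Bigr].
\end{multline*}
Assume $\chr[R]$ and write $X_R(\gamma)\equiv R(\gamma,1)$. The first conjunct says that $u_i$ is the truth value of $X_R(\delta_i)$. Hence $\Phi[R](\gamma,v)$ is equivalent to $J[X_R](\gamma)$ for $v=1$, is equivalent to its negation for $v=0$, and is false for other $v$. In particular $\chr[\Phi[R]]$ holds. Now put
\begin{equation*}
 \inv[R](a)\equiv\chr[R]\land\forall_x(\ti(\omega_x,X_R)\rightarrow F_{\omega_{x+a}}\dn).
\end{equation*}
By (\ref{eq:jump}), and since $\ti(\omega_0,X_R)$ is trivial, the theory $\pa[R]$ proves
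\begin{gather}
 \forall_{a,b}(b=a+1\land\inv[R](a)\rightarrow\inv[\Phi[R]](b)),\label{eq:inv-step}\\
 \forall_a(\inv[R](a)\rightarrow F_{\omega_a}\dn).\label{eq:inv-end}
\end{gather}

New variables for each iteration would cost a logarithmic factor, so we reuse them. Take disjoint finite sets $V_0,V_1$ of variables that do not occur in the formulas above or in the single axioms. For $e\in\{0,1\}$ let $\Phi_e$ be a variant of $\Phi$ with bound variables from $V_e$. Define
\begin{equation*}
 \chi_0(\gamma,v)\equiv(v=1\land F_\gamma\dn)\lor(v=0\land\neg F_\gamma\dn),\qquad\chi_k\equiv\Phi_{k\bmod2}[\chi_{k-1}]\quad(k>0),
\end{equation*}
where $\chi_0$ has its bound variables in $V_0$. The only occurrence of $R$ in $\Phi$ has bound variables as arguments. So $\gamma$ and $v$ occur in the outermost layer of $\chi_k$ only, where all quantified variables are from $V_{k\bmod 2}$. Consequently no variable is captured in the definition, and $\chi_k$ has length $O(k+1)$.

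For $e\in\{0,1\}$ fix proofs of (\ref{eq:inv-step}), with $\Phi_{1-e}$ for $\Phi$, and of (\ref{eq:inv-end}). After renaming variables we may assume that they contain no variable from $V_e$. If $k\bmod2=e$, replace each subformula $R(s,t)$ in these proofs by $\chi_k(s,t)$. No variable of $s$ or $t$ is captured, so the replacement commutes with the substitutions in the axioms and preserves their side conditions. The results are $\pa$-proofs of length $O(k+1)$. By (L1) and (L2) we get proofs of
\begin{equation*}
 \inv[\chi_k](\overline k)\rightarrow\inv[\chi_{k+1}](\overline{k+1})\qquad\text{and}\qquad\inv[\chi_k](\overline k)\rightarrow F_{\omega_{\overline k}}\dn
\end{equation*}
of length $O(k+1)$. The sentence $\inv[\chi_0](0)$ follows from (\ref{eq:ti-total}). Chaining these implications gives a proof of $F_{\omega_d}\dn$ with $\sum_{k\leq d}O(k+1)=O(d^2)$ symbols. Finally, $\feps(d)\dn$ follows from $F_{\omega_{d+1}}\dn$ at negligible cost. The construction is an explicit recursion on $k$, which $\pa$ verifies by induction.
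\end{proof}

We arrive at the upper bound. Note that it provides plain proofs of the stronger statement, the one that is about C-proofs.

\begin{theorem}\label{thm:upper}
For each $g$-slow theory $\thy$ there is a $c$ such that, for all $n\geq1$, the sentences $\conc(\thy)\res n$ and $\con(\thy)\res n$ have plain proofs in $\pa$ of length at most
\begin{equation*}
 c\cdot g(c\lceil\sqrt n\,\rceil)^2.
\end{equation*}
This fact is provable in $\pa$.
\end{theorem}
\begin{proof}
Take $c$ from Theorem~\ref{thm:conditional}. Arguing in $\pa$, let $y\geq1$ and $z=g(cy)+1$, and assume $F_{\omega_z}\dn$. By (\ref{eq:rfn-total}) we have $\rfn_{\Pi_2}(\isigma_z)$. This implies $\con(\isigma_{g(cy)})$. It also implies $\rfn_{\Pi_2}(\isigma_{cy+1})$, hence $F_{\omega_{cy+1}}\dn$ and $\feps(cy)\dn$. Thus $\pa$ proves
\begin{equation*}
 \forall_{x,y,z}(y\geq1\land x\leq y^2\land z=g(cy)+1\land F_{\omega_z}\dn\rightarrow\conc(\thy)\res x),
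\end{equation*}
and the same with $\con$ in place of $\conc$. Instantiate $x,y,z$ with $n$, $\lceil\sqrt n\,\rceil$ and $d=g(c\lceil\sqrt n\,\rceil)+1$. As $n\leq d^2$, the first three premises have proofs of length polynomial in $\log d$, by (L2). The last one has a proof of length $O(d^2)$, by Proposition~\ref{prop:quadratic}. It remains to enlarge $c$.
\end{proof}

For a linear rate we obtain the main result.

\begin{corollary}\label{cor:linear}
We have
\begin{equation*}
 \pa\vdash\con(\pa+\con^*(\pa))\res n\qquad\text{with plain proofs of length }O(n).
\end{equation*}
This remains true with $\conc$ in place of $\con$. It also remains true if $\con^*(\pa)$ is replaced by $\rfn^*_{\Pi_m}(\pa)$ for any $m$, by $\con^g(\pa)$ for any rate $g(x)=ax+s$, or by any sentence that $\pa$ derives from these two together.
\end{corollary}

\section{Lower Bounds}\label{sect:lower}

In this section $\thy$ is any consistent finite extension of $\pa$. Following Friedman and Pudl\'ak we use a formula that denies having a short proof. The resulting bound depends on the cost of showing, for a given proof of length $x$, that such a proof exists. We reduce this cost to $O(x)$ for C-proofs and to $O(x\log^2x)$ for plain proofs.

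First we make proofs easy to check. The parity of a variable is that of its index. Call an axiom $\forall_v\varphi\rightarrow\varphi[t/v]$ \emph{simple} if $t$ is a variable, or if no variable in $t$ has the same parity as a variable that is quantified in $\varphi$. All other axioms count as simple. A plain proof or C-proof is simple if it uses simple axioms only.

\begin{lemma}\label{lem:simple}
Fix a formula $\delta(x)$. If $\delta(\overline n)$ has a plain proof (a C-proof) in $\thy$ of length $l$, then it has a simple plain proof (a simple C-proof) in $\thy$ of length $O(l)$.
\end{lemma}
\begin{proof}
Let $\psi^\circ$ arise from $\psi$ by changing free occurrences of $v_i$ to $v_{2i}$ and bound occurrences to $v_{2i+1}$. Apply this to each line. Instances of the schemata become simple instances of the same schemata. Modus ponens and the C-rule are preserved. To get from $\psi^\circ$ to $(\forall_{v_i}\psi)^\circ$, generalize on $v_{2i}$, instantiate with the variable $v_{2i+1}$, and generalize on the latter. The cost is linear in the length of the conclusion. It remains to derive $\sigma^\circ$ from $\sigma$ for the finitely many single axioms, and $\delta(\overline n)$ from $\delta(\overline n)^\circ$. The usual proof that bound variables can be renamed instantiates with variables only. In our cases it has a bounded number of lines, each of length $O(l)$.
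\end{proof}

A nondeterministic multitape Turing machine can recognize simple axioms, and correct inferences with given premises, in linear time. It guesses the constituents of the schema or rule and parses them with a stack. To check a substitution $\varphi[t/v]$ it scans $\varphi$, marking on the stack the outermost open quantifier on $v$, and on $t$ if this is a variable. Comparing an occurrence of a variable with $v$ or $t$ takes time linear in that occurrence. Each copy of $t$ is paid for by the line in which it appears. If $t$ is not a variable, then parities are all that is needed for the side condition.

\begin{lemma}\label{lem:reduced}
The following is provable in $\pa$. If an arithmetical sentence has a simple plain proof (a simple C-proof) in $\thy$ of length at most $x$, then it has one such that, in addition, there are $O(x/\log x)$ lines, all constants have index below $x$, and the premises of all inferences have total length $O(x)$, counted with multiplicity.
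\end{lemma}
\begin{proof}
Take a shortest one. Its lines are distinct. Over an alphabet with $A$ letters only $O(\sqrt x)$ of them can be shorter than $\frac12\log_Ax$, so there are $O(x/\log x)$ lines. Suppose that $\exists_v\varphi$ serves as premise for two lines $\varphi[\mathsf c_i/v]$ and $\varphi[\mathsf c_j/v]$ with $i<j$. Then we could replace $\mathsf c_j$ by $\mathsf c_i$ everywhere and delete the second line. So each line is at most once the premise of the C-rule. It is also at most once the major premise of modus ponens, as it determines the conclusion. A minor premise is shorter than the major one, and the premise of a generalization is shorter than the conclusion. This bounds the total length of the premises. Finally, renumber the constants that occur as $\mathsf c_0,\mathsf c_1,\dots$, preserving their order.
\end{proof}

Next we show how to verify computations. For words over the alphabet $\{1,2\}$ define terms by
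\begin{gather*}
 D_{\langle\rangle}(z)\equiv z,\qquad D_1(z)\equiv z\cdot(1+1)+1,\qquad D_2(z)\equiv z\cdot(1+1)+(1+1),\\
 D_{uw}(z)\equiv D_u(D_w(z)).
\end{gather*}
We identify a word $w$ with the value of $D_w(0)$, which gives a bijection between words and numbers. It is essential that concatenation corresponds to a syntactic identity of terms, for which no proof is needed.

A \emph{stack machine} has finitely many states, instructions and stacks. Each stack holds a word, with the first letter on top. An instruction leads from one state to another and either pushes a given letter, pops a given letter, or requires that a stack be empty. Several instructions may be applicable. Using two stacks per tape, such machines simulate nondeterministic multitape Turing machines with linear overhead. For a fixed machine let $\reach_{q,q'}(\vec z;\vec z\,')$ say that some run leads from state $q$ with stacks $\vec z$ to state $q'$ with stacks $\vec z\,'$.

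Consider a run with $t\geq1$ steps from $q$ to $q'$. Let $u_i$ be the part of the initial content of stack $i$ that is popped during the run, and let $u_i'$ be what lies above the untouched remainder at the end. Let $e_i$ be the term $0$ if the run tests stack $i$ for emptiness, and the variable $z_i$ otherwise. The \emph{pattern} of the run is the formula
\begin{equation*}
 \reach_{q,q'}(D_{u_1}(e_1),D_{u_2}(e_2),\dots;D_{u_1'}(e_1),D_{u_2'}(e_2),\dots).
\end{equation*}
It has length $O(t)$ and depends on the sequence of instructions only.

\begin{lemma}\label{lem:pattern}
For a fixed stack machine, $\pa$ proves that the pattern of any run with $t\geq1$ steps has a plain $\pa$-proof of length $O(t\log t)$.
\end{lemma}
\begin{proof}
For $t=1$ there are finitely many patterns, all provable. For $t>1$ split the run into halves and prove their patterns. For stack $i$, let $D_u(e)$ be the output term of the first half and $D_w(e')$ the input term of the second. Both $u$ and $w$ are initial segments of the content in the middle of the run. If $e$ is $0$ then $u$ is the entire content, and likewise for $e'$ and $w$. Hence the two terms coincide, or one results from the other by a substitution for $z_i$. Carry out this substitution in the corresponding pattern, for each $i$. Then the middle terms agree literally, and the outer terms are those in the pattern of the whole run. One instance of the transitivity of $\reach$ completes the proof. By (L1) we have added $O(t)$ symbols to the proofs for the two halves, which gives the bound.
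\end{proof}

With the C-rule we can name the stack contents, so that a step costs $O(\log x)$ symbols. To cancel this factor we perform logarithmically many steps at once and look up their effect in a table. This is the ``four Russians'' method~\cite{four-russians} from the theory of algorithms.

\begin{lemma}\label{lem:blocks}
For a fixed stack machine and a fixed $K$, the following is provable in $\pa$. Consider at most $Kx/\log x$ runs, such that the total number of steps and the total length of the initial contents are at most $Kx$. Then there are closed terms $[w]$ of length $O(\log x)$, one for each initial or final content $w$, and a C-proof in $\pa$ of length $O(x)$ that contains the line
\begin{equation*}
 \reach_{q,q'}([w_1],[w_2],\dots;[w_1'],[w_2'],\dots)
\end{equation*}
whenever one of the runs leads from $q,\vec w$ to $q',\vec w'$. The indices of its constants lie between $x$ and $O(x)$. If one of these words $w$ has length $O(\log x)$, then $[w]=D_w(0)$ can be derived at negligible further cost.
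\end{lemma}
\begin{proof}
Let $A\geq8$ bound the number of instructions and put $b=\max\{1,\lfloor\frac12\log_Ax\rfloor\}$. The C-proof begins with a table. It contains the patterns of all runs with at most $b$ steps, and the formulas $z=z'\rightarrow D_u(z)=D_u(z')$ for all words with $|u|\leq3b$. There are $O(\sqrt x)$ entries, each with a proof of length $O(b^2)$. So the table costs $O(x)$ symbols.

Call a word \emph{full} if its length is divisible by $b$. The name of the empty word is $0$. A full word $uw$ with $|u|=b$ is named when it is first needed, after $w$ has been named: we derive $\exists_v\,v=D_u([w])$ and use the C-rule to get the \emph{defining equation} $[uw]=D_u([w])$, where $[uw]$ is the next constant among $\mathsf c_x,\mathsf c_{x+1},\dots$. For full $w$ and $|u|<b$ we let $[uw]$ be the term $D_u([w])$. We will introduce $O(x/\log x)$ constants in all. So each name has length $O(\log x)$, and each defining equation costs $O(\log x)$ symbols. Observe the following:
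\begin{enumerate}
\item[($*$)] If $w$ is full and named and $|u|\leq3b$, then $[uw]=D_u([w])$ can be derived with $O(\log x)$ symbols and at most three new constants.
\end{enumerate}
Indeed, it suffices to combine at most three defining equations by the congruence formulas in the table and the transitivity of equality.

Name all initial contents, which takes at most $Kx/b$ constants. Then cut the runs into $O(x/\log x)$ pieces of at most $b$ steps, and treat the pieces of each run in order. At the beginning of a piece, write the content of stack $i$ as $u_iw_i$, where $w_i$ is full, $|u_i|<2b$, and either $|u_i|\geq b$ or $w_i$ is empty. The piece does not touch $w_i$, and it can only test the stack for emptiness if $w_i$ is empty. It ends with a content $u_i'w_i$, where $|u_i'|\leq3b$. Thus
\begin{equation*}
 \reach_{q,q'}(D_{u_1}([w_1]),\dots;D_{u_1'}([w_1]),\dots)
\end{equation*}
is a substitution instance of a pattern in the table. By ($*$), and since $\reach$ provably respects equality, we can replace its arguments by the names $[u_iw_i]$ and $[u_i'w_i]$. Transitivity joins the result to the formula for the preceding pieces. Each piece costs $O(\log x)$ symbols, so the total is $O(x)$. For the last claim, unfold the boundedly many defining equations for $w$.
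\end{proof}

Given a formula $\delta(x)$, let $P(x)$ say that $\delta(\overline x)$ has a simple plain proof in $\thy$ of length at most $x$. Let $P_{\mathrm C}(x)$ say the same for simple C-proofs.

\begin{proposition}\label{prop:self}
For each formula $\delta(x)$ there is a $K$ such that $\pa$ proves the following for all $x$:
\begin{enumerate}
\item[(a)] If $P(x)$, then $P(\overline x)$ has a plain $\pa$-proof of length at most $Kx\log^2x$.
\item[(b)] If $P_{\mathrm C}(x)$, then $P_{\mathrm C}(\overline x)$ has a C-proof in $\pa$ of length at most $Kx$, in which all constants have index at least $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases let $\varphi_1,\dots,\varphi_k$ be a proof of $\delta(\overline x)$ as in Lemma~\ref{lem:reduced}.

(a) Consider a machine that, on input $x$, guesses a sequence of formulas and a copy of the premises for each inference. It checks the length, the last line, and each axiom and inference. It must also check that the premises occur earlier. For this it labels each line with its number, and each premise with the number of its conclusion. It sorts all these items by formula and then by number, with premises first in case of a tie. Then it checks that the first item for each formula is a line. Provably in $\pa$, acceptance implies $P(x)$.

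For our proof the items have total length $O(x+k\log x)=O(x)$. Merge sort needs $O(\log x)$ passes. Each pass takes linear time, since a comparison can be charged to the item that is output. So there is an accepting run with $O(x\log x)$ steps. By Lemma~\ref{lem:pattern} its pattern has a proof of length $O(x\log^2x)$. Substitute the actual remainders of the stacks for the variables, and use (L2) to identify the input term with $\overline x$. This yields $P(\overline x)$.

(b) Let $l_i$ be the length of the first $i$ lines, and let $j_i$ be the least number above the indices of all constants in them. The \emph{record} $r_i$ is the tuple $(i,l_i,j_i,\varphi_i)$, written as a word of length $O(|\varphi_i|+\log x)$. Let $r_0$ be $(0,0,0)$ followed by the empty string.

Consider a machine that receives four records $r,r^-,r',r''$. It checks that the three numbers in $r$ result from those in $r^-$ when the formula of $r$ is appended as a new line. It also checks that this formula is a simple axiom of $\thy$, or that it follows by a rule from the formulas of $r'$ and $r''$, whose line numbers must then be positive and smaller than that of $r$. For the C-rule the side condition is read off from the third entry of $r^-$. If the checks succeed, the machine clears its stacks and enters a final state. As explained above, this takes nondeterministic linear time. Let $\stp(r,r^-,r',r'')$ be the instance of $\reach$ that expresses acceptance.

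For $1\leq i\leq k$ let $r_i',r_i''$ be the records of the premises of $\varphi_i$. They are equal if there is one premise, and equal to $r_0$ if there is none. By Lemma~\ref{lem:reduced} the $k$ inputs $r_i,r_{i-1},r_i',r_i''$ have total length $O(x)$. So Lemma~\ref{lem:blocks} gives a C-proof of length $O(x)$ that contains all lines
\begin{equation*}
 \stp([r_i],[r_{i-1}],[r_i'],[r_i'']).
\end{equation*}
We extend it in three rounds. First use the C-rule to introduce constants $s_0,\dots,s_k$, with lines saying that $s_0$ is the sequence $\langle[r_0]\rangle$ and that $s_i$ extends $s_{i-1}$ by the entry $[r_i]$. Secondly, for $i=k,\dots,0$, derive that every entry of $s_i$ is an entry of $s_k$, and hence that $[r_i]$ is one. Thirdly, let $\good(s,s',r)$ say:
\begin{quote}
The sequence $s$ begins with $r_0$ and ends with $r$, and for any consecutive entries $a^-,a$ of $s$ there are entries $a',a''$ of $s'$ with $\stp(a,a^-,a',a'')$.
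\end{quote}
Derive $\good(s_i,s_k,[r_i])$ for $i=0,\dots,k$, using $[r_0]=D_{r_0}(0)$ at the start. In each round, each $i$ requires a bounded number of instances of fixed theorems, with terms of length $O(\log x)$. So the three rounds cost $O(k\log x)=O(x)$ symbols.

If $\good(s,s,r)$ holds, then the entries of $s$ are records with consecutive line numbers. An entry with a smaller number is thus an earlier entry. Hence the formulas in $s$ form a simple C-proof, whose length is recorded in $r$. So it is a theorem of $\pa$ that $P_{\mathrm C}(x)$ follows from $\good(s,s,r)$ whenever $r$ is a record with formula $\delta(\overline x)$ and second entry at most $x$. The word $r_k$ has length $O(\log x)$. By (L2) and the last claim of Lemma~\ref{lem:blocks} we can verify this condition for $[r_k]$ at negligible cost, and conclude $P_{\mathrm C}(\overline x)$.

Both constructions are explicit recursions along the given proof and the runs, and $\pa$ verifies them by induction.
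\end{proof}

\begin{theorem}\label{thm:lower}
Let $\thy$ be a consistent finite extension of $\pa$. There is an $\varepsilon>0$ such that the following holds for all large $n$:
\begin{enumerate}
\item[(a)] Every plain proof of $\con(\thy)\res n$ in $\thy$ has length at least $\varepsilon n/\log^2n$.
\item[(b)] Every C-proof of $\conc(\thy)\res n$ in $\thy$ has length at least $\varepsilon n$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (b), use the diagonal lemma to get $\pa\vdash\forall_x(\delta(x)\leftrightarrow\neg P_{\mathrm C}(x))$. Arguing in $\pa$, assume $P_{\mathrm C}(x)$. Take a C-proof of $\delta(\overline x)$ as in Lemma~\ref{lem:reduced} and append the C-proof of $P_{\mathrm C}(\overline x)$ from Proposition~\ref{prop:self}. The conditions on the indices ensure that this is a C-proof. An instance of the diagonal equivalence now gives a contradiction. So for some constant $L$ we have
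\begin{equation}\label{eq:goedel}
 \pa\vdash\forall_{x,z}(Lx\leq z\land\conc(\thy)\res z\rightarrow\delta(x)).
\end{equation}
Since $\thy$ is consistent, $\delta(x)$ is true for all $x$.

Suppose that $\conc(\thy)\res n$ has a C-proof in $\thy$ of length $l$, and put $x=\lfloor n/L\rfloor$. By (\ref{eq:goedel}) and (L2) it extends to a C-proof of $\delta(\overline x)$ at negligible cost. Lemma~\ref{lem:simple} turns this into a simple C-proof of length $O(l)+(\log n)^{O(1)}$. As $\delta(x)$ is true, this length exceeds $x$. Hence $l=\Omega(n)$.

For (a), diagonalize with $P$. Then (\ref{eq:goedel}) holds with the premises $Lx\log^2x\leq z$ and $\con(\thy)\res z$, and we conclude in the same way with $x=\lfloor n/(L\log^2n)\rfloor$.
\end{proof}

Every proof in $\pa$ is a proof in $\thy$. Together with Corollary~\ref{cor:linear} we obtain:

\begin{corollary}
Let $\thy$ be $\pa$, $\pa+\con^*(\pa)$, $\pa+\rfn^*_{\Pi_m}(\pa)$, or any other theory that is $g$-slow for a linear rate $g$. Then the shortest C-proof and the shortest plain proof of $\conc(\thy)\res n$ in $\pa$ both have length $\Theta(n)$. The shortest plain proof of $\con(\thy)\res n$ in $\pa$ has length between $\Omega(n/\log^2n)$ and $O(n)$.
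\end{corollary}

\section{Provable Bounds}\label{sect:provable}

The bounds of Section~\ref{sect:upper} are provable in $\pa$. For $\con(\pa+\con(\pa))\res n$ no bound at all is provable, by G\"odel's theorem (see the proof of \cite[Proposition~3.7]{FP} and \cite[Section~4.3]{pudlak20}). We now give a quantitative version of this obstruction, which loses no logarithmic factor. All proofs in this section are plain. Let $\prv^z_\thy(\sigma)$ say that $\sigma$ has a proof in $\thy$ of length at most $z$.

\begin{proposition}\label{prop:verifiable}
Let $\thy$ be a consistent finite extension of $\pa$. For any rational $\lambda<1$ and any $N$ we have
\begin{equation*}
 \thy\nvdash\forall_{x\geq N}\prv_\thy^{\lambda x}(\con(\thy)\res\dot x).
\end{equation*}
\end{proposition}
\begin{proof}
Fix a positive rational $\mu$ with $\lambda<\mu<1$. By (L2) there is a $\kappa\geq1$ such that true inequalities $\overline a\leq\overline n$ have proofs of length $O(\log^\kappa n)$. Choose $\delta$ with $\pa\vdash\forall_x(\delta(x)\leftrightarrow\neg(A(x)\land B(x)))$, where
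\begin{equation*}
 A(x)\equiv\prv_\thy^{\mu x}(\delta(\dot x)),\qquad B(x)\equiv\prv_\thy^{\log^{\kappa+1}x}(A(\dot x)).
\end{equation*}
Argue in $\pa$ and assume $A(x)\land B(x)$. Then $\delta(\overline x)$ has a proof of length at most $\mu x$, and $A(\overline x)$ has a proof of negligible length. So does $B(\overline x)$, by (L2), because $B$ is an $\mathbf{NP}$-property of $x$ in binary. These combine to a contradiction of length $\mu x+(\log x)^{O(1)}$. Hence there is an $N_0$ with
\begin{equation}\label{eq:goedel-two}
 \pa\vdash\forall_{x\geq N_0}(\con(\thy)\res x\rightarrow\delta(x)).
\end{equation}
In particular $\delta(n)$ is true for all $n\geq N_0$.

Suppose that the proposition fails. Instantiating (\ref{eq:goedel-two}) has negligible cost, provably in $\pa$. Since $\lambda<\mu$ we get $\thy\vdash\forall_{x\geq N_1}A(x)$ for some $N_1$. For large $n$ the sentence $A(\overline n)$ then has a proof in $\thy$ of length $O(\log^\kappa n)$, which makes $B(n)$ true. Also $A(n)$ is true, for otherwise the consistent theory $\thy$ would refute this decidable statement. So $\delta(n)$ is false, a contradiction.
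\end{proof}

It follows that the square in Theorem~\ref{thm:conditional} is best possible.

\begin{corollary}\label{cor:square-optimal}
There is a $c_0$ such that every consistent finite extension $\thy$ of $\pa$ satisfies
\begin{equation*}
 \thy\nvdash\forall_y(\feps(y)\dn\rightarrow\con(\thy)\res c_0y^2).
\end{equation*}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:quadratic} there is a $K$ such that, provably, $\feps(\overline y)\dn$ has a proof of length at most $Ky^2$ for all $y\geq1$. Put $c_0=4K$ and suppose that $\thy$ proves the displayed sentence. Arguing in $\pa$, take a large $x$ and the least $y$ with $x\leq c_0y^2$. Then $\con(\thy)\res\overline x$ follows in $\thy$ from $\feps(\overline y)\dn$ at negligible cost. The entire proof has length $x/4+O(\sqrt x)\leq x/2$. This contradicts Proposition~\ref{prop:verifiable}.
\end{proof}

Finally, we show that Theorem~\ref{thm:upper} gives the best provable bound for every rate, up to the constants. Say that $h$ is a \emph{provable bound for $\thy$} if there is an $N$ with
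\begin{equation*}
 \pa\vdash\forall_{x\geq N}\prv_\pa^{h(x)}(\con(\thy)\res\dot x).
\end{equation*}

\begin{theorem}\label{thm:rates}
For each rate $g$ there is a $c$ such that $c\cdot g(c\lceil\sqrt x\,\rceil)^2$ is a provable bound for $\pa+\con^g(\pa)$, while $g(\lfloor\sqrt x/c\rfloor)^2/c$ is not.
\end{theorem}
\begin{proof}
The theory $\thy=\pa+\con^g(\pa)$ is sound. The first claim holds for all large~$c$, by Theorem~\ref{thm:upper}. The depth of $\con(\thy)\res\overline x$ does not depend on $x$. Let $c_1$ be the constant that Lemma~\ref{lem:depth} provides for this depth, and take $c\geq\max\{c_0,4c_1^2\}$.

Suppose that the second bound is provable. Argue in $\thy$, and let $y$ exceed a suitable standard number. For $x=c^2y^2$ the sentence $\con(\thy)\res\overline x$ has a $\pa$-proof of length at most $g(y)^2/c$. We have $c_1\lceil g(y)/\sqrt c\,\rceil\leq g(y)$. So Lemma~\ref{lem:depth}, with $0=0$ as $\varphi$, shows that the sentence is provable in $\isigma_{g(y)}$. If $\feps(y)\dn$, then this fragment is consistent, by $\con^g(\pa)$. Its $\Pi_1$-theorems are then true, so that $\con(\thy)\res c^2y^2$ holds. For the finitely many remaining $y$ this conclusion is provable outright. In view of $c^2\geq c_0$ we have contradicted Corollary~\ref{cor:square-optimal}.
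\end{proof}

For $g(x)=x^k$ the best provable bound thus has order $n^k$, so that every degree occurs. For $g(x)=2^x$ it is $2^{\Theta(\sqrt n)}$. Yet all the statements $\con^g(\pa)$ are strictly weaker than $\con(\pa)$. Indeed, any provable bound shows that $\pa+\con(\pa)$ proves the consistency of $\pa+\con^g(\pa)$, as in \cite[Corollary~2.4]{FP}. So provable polynomial bounds already fail strictly below $\con(\pa)$.

For plain proofs we have excluded sublinear bounds only if they are provable. This leaves the following problem.

\begin{question}
Does every plain proof of $\con(\pa+\con^*(\pa))\res n$ in $\pa$ have length $\Omega(n)$? Does this hold for $\con(\pa)\res n$?
\end{question}

\end{document}
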